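\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcounter{alph}
\renewcommand{\thealph}{\Alph{alph}}
\newtheorem{theo}[alph]{Theorem}
\newtheorem{coro}[alph]{Corollary}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remo}[alph]{Remark}

\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\vf{\varphi}

\begin{document}

\title[Spectral stability without curvature bounds]{On the spectral stability of finite coverings without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any complete Riemannian manifold, we prove that strong convergence of permutation representations excludes new spectrum of finite coverings in every compact set which avoids the spectrum of the universal cover and a spectrum at infinity. For any complete metric on a non-compact surface of finite type and negative Euler characteristic, we show that the new spectrum of a random covering of degree $n$ lies, in any bounded range, within $n^{-1/300}$ of the spectrum of the universal cover. For general manifolds, no rate of convergence exists.
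\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $M$ be a complete and connected Riemannian manifold. We write $\sigma(M)$ for the spectrum of its Laplacian $\Delta$, and $\lambda_0(M)\le\lambda_{\ess}(M)$ for the bottoms of the spectrum and the essential spectrum. If $M'\to M$ is a finite Riemannian covering, then $L^2(M')$ splits into the functions lifted from $M$ and their orthogonal complement. The spectrum of $\Delta$ on the complement is the \emph{new spectrum} of $M'$. Extending the terminology of Ballmann, Mondal, and Polymerakis \cite{BMP}, we call $M'$ \emph{$I$-stable} if its new spectrum does not meet $I\subseteq\R$.

Let $\Gamma$ be the fundamental group and $\tilde M$ the universal cover of $M$. Each $\vf\in\Hom(\Gamma,S_n)$ defines a possibly disconnected covering $M_\vf$ of degree $n$. A \emph{random covering} is obtained by choosing $\vf$ uniformly, and a.a.s.\ means with probability tending to one as $n\to\infty$. The following is known.

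1) Random coverings of a non-compact hyperbolic surface of finite area are a.a.s.\ $[0,1/4-\delta]$-stable for any $\delta>0$, by Hide and Magee \cite{HM}. Hide \cite{Hide} showed that $\delta$ may be taken of order $(\log\log\log n)^2/\log\log n$.

2) For closed orientable hyperbolic surfaces, $[0,1/4-\delta]$-stability is due to Magee, Puder, and van Handel \cite{MPvH}, after the bound $3/16$ of \cite{MNP}. Hide, Macera, and Thomas \cite{HMT} showed that $\delta$ may be taken to be a negative power of $n$; see also \cite{KT}. For related results in the Brooks--Makover model and in the Weil--Petersson model with cusps, see \cite{SW} and \cite{He}.

3) Surfaces of variable negative curvature are treated, without a rate, in \cite{HMN} and \cite{Moy}. The most general result we know is \cite[Theorem A]{BMP}. It assumes that the Ricci curvature of $M$ is bounded from below and concerns intervals $[0,\Lambda]$ with
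\[
\Lambda<\mu=\min\{\lambda_{\ess}(M),\lambda_0(\tilde M)\}.
\]

The input of the latter result is an inequality between operator norms. For a finitely supported map $a\colon\Gamma\to\Mat_{r\times r}(\C)$ and a unitary representation $\rho$ of $\Gamma$, set $\rho(a)=\sum_\gamma a(\gamma)\otimes\rho(\gamma)$. Let $\rho_\infty$ be the regular representation, and let $\rho_\vf$ be the permutation action of $\Gamma$, via $\vf$, on the vectors in $\C^n$ with sum zero. The inequality reads
\begin{equation}\label{almost}
\|\rho_\vf(a)\|\le\|\rho_\infty(a)\|+\ve.
\end{equation}

Our first result has no curvature assumption and reaches above $\mu$. It involves a set $\sigma_\infty(M)\subseteq[\lambda_{\ess}(M),\infty)$, the \emph{spectrum at infinity}, defined in Section \ref{subinf}. We say that $M$ has \emph{amenable ends} if, for some compact $K\subseteq M$, the fundamental group of each component of $M\setminus K$ has amenable image in $\Gamma$. Closed manifolds and surfaces of finite type have amenable ends.

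\begin{theo}\label{thmA}
Let $I\subseteq[0,\infty)$ be compact and disjoint from $\sigma(\tilde M)\cup\sigma_\infty(M)$, and let $\ve>0$. Then there are $r\ge1$ and a finitely supported map $a\colon\Gamma\to\Mat_{r\times r}(\C)$ such that $M_\vf$ is $I$-stable whenever $\vf$ satisfies \eqref{almost}. This applies, in particular,
\begin{enumerate}
\item to $I=[0,\Lambda]$ for any $\Lambda<\mu$;
\item to any compact $I\subseteq[0,\infty)\setminus\sigma(\tilde M)$ if $M$ has amenable ends.
\end{enumerate}
\end{theo}

Part (1) is \cite[Theorem A]{BMP} without the Ricci bound. Part (2) includes the higher gaps of $\sigma(\tilde M)$, which do occur \cite{LP}.

As in \cite{BMP}, we say that $\Gamma$ satisfies (PRP) if \eqref{almost} holds a.a.s.\ for all $a$ and $\ve$. It satisfies (PRS) if there is a sequence of $\vf_i$, with degrees tending to infinity, such that, for all $a$ and $\ve$, \eqref{almost} holds for all large $i$. Finitely generated non-abelian free groups \cite{BC} and the fundamental groups of closed orientable surfaces of genus at least two \cite{MPvH} satisfy (PRP). Limit groups satisfy (PRS) \cite{LM}. The following is immediate.

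\begin{coro}\label{corB}
Let $I$ be as in Theorem \ref{thmA}. Under {\rm(PRP)}, random coverings of $M$ are a.a.s.\ $I$-stable. Under {\rm(PRS)}, $M$ has $I$-stable coverings of arbitrarily large degree.
\end{coro}

Our second result gives a polynomial rate. Set
\[
I(\Lambda,\delta)=\{\lambda\in[0,\Lambda]\mid d(\lambda,\sigma(\tilde M))\ge\delta\}.
\]

\begin{theo}\label{thmC}
Assume that $M$ is either
\begin{enumerate}
\item a non-compact surface of finite type and negative Euler characteristic, with an arbitrary complete metric, or
\item a closed manifold such that $\Gamma$ is non-abelian free or the fundamental group of a closed orientable surface of genus at least two.
\end{enumerate}
Then, for any $\Lambda>0$, there is a constant $C$ such that
\[
\mathbb P\big(M_\vf\text{ is not $I(\Lambda,\delta)$-stable}\big)\le\frac{C}{n\delta^{b}}
\]
for all $n\ge2$ and $0<\delta<1$. In case {\rm(1)}, $b=270$. In case {\rm(2)}, $b$ depends only on $\Gamma$ and $\dim M$.
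\end{theo}

\begin{coro}\label{corD}
Let $S$ be a surface of finite type and negative Euler characteristic, orientable if closed, with any complete metric. Then random coverings of $S$ are a.a.s.\ $[0,\lambda_0(\tilde S)-n^{-c}]$-stable, where $c>0$ depends only on the topology of $S$. If $S$ is non-compact, one may take $c=1/300$.
\end{coro}

\begin{proof}
Apply Theorem \ref{thmC} with $\delta=n^{-c}$ and $c<1/b$.
\end{proof}

To our knowledge, the polynomial rate is new for non-compact hyperbolic surfaces of finite area, and for closed surfaces of variable curvature. The set $\sigma(\tilde M)$ in Theorem \ref{thmC} cannot be replaced by a smaller closed set; see Proposition \ref{fill}.

One may ask whether Theorem \ref{thmA}(1) extends to the whole interval $[0,\mu)$, or at least holds with some rate. In general, both answers are negative.

\begin{theo}\label{thmE}
For any sequence $\delta_n\to0$, there is a complete five-dimensional manifold $M$ of finite topological type, with $\Gamma$ free of rank two and $\lambda_{\ess}(M)=1<\lambda_0(\tilde M)$, such that
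\begin{enumerate}
\item no covering of degree $n\ge2$ is $[0,1)$-stable;
\item for all large $n$, no covering of degree $n$ is $[0,1-\delta_n]$-stable.
\end{enumerate}
\end{theo}

In particular, $\sigma_\infty(M)$ cannot be omitted from Theorem \ref{thmA}.

\begin{remo}
We have not optimized the exponent $1/300$. For closed hyperbolic surfaces, any exponent below $2/3$ is expected to work \cite{HMT}. We do not decide whether every surface as in Corollary \ref{corD} has $[0,\lambda_0(\tilde S))$-stable coverings of large degree. Closed non-orientable surfaces are excluded because we do not know \eqref{almost} for their random coverings. Theorem \ref{thmA} does apply to them.
\end{remo}

\subsection{On the proofs}
The use of \eqref{almost}, and the separation of $M$ into an interior and its ends, go back to \cite{HM}. We take from \cite{HMT} the idea of combining a finite-dimensional approximation of polynomial size with effective strong convergence. For graphs, the convergence of the whole new spectrum is due to \cite{BC}. For closed $M$, Theorem \ref{thmA} is close to what the heat kernel method of \cite{HMN} gives.

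The main difficulty is Theorem \ref{thmC}(1). Cutting off a hyperbolic cusp at depth $R$ causes an error of order $R^{-2}$ and involves words of length about $e^R$, so it can only give a logarithmic rate. Instead, we solve the equation on each end exactly, with the resolvent of the corresponding cyclic cover. This resolvent is a function of the holonomy $e^{i\theta}$ around the end. It is Lipschitz away from $\theta=0$, but in a cusp we have no modulus of continuity at $\theta=0$. The new ingredient is Proposition \ref{orth}: components with small $\theta$ in different horoballs hardly interact. It leads to two inequalities on $\tilde S$ which involve only words of polynomial length and therefore pass to random coverings.

\subsection{Structure of the paper}
Section \ref{prelim} contains the preliminaries. Sections \ref{secend} and \ref{sectilde} concern non-compact surfaces and are needed only for Theorem \ref{thmC}(1). In Section \ref{secint}, we reduce inequalities between sections to inequalities between matrices over the group ring. Theorems \ref{thmA} and \ref{thmC} are proved in Section \ref{secproof}, and Theorem \ref{thmE} in Section \ref{secopt}.

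\section{Preliminaries}\label{prelim}

\subsection{Finite coverings and associated function spaces}
We work with any connected normal Riemannian covering $\hat M\to M$, and $\Gamma$ denotes its group of deck transformations. A \emph{representation} is a unitary representation $\rho$ of $\Gamma$, on a space $W$, which is finite-dimensional or the left regular one. A \emph{section} is a map $u\colon\hat M\to W$ with $u\circ\gamma=\rho(\gamma)u$ for all $\gamma\in\Gamma$. Supports and integrals of sections refer to $M$.

By completeness, $\Delta$ is essentially self-adjoint on compactly supported smooth sections. Let $\Delta_\rho$ be its closure and $\sigma(\rho)$ the spectrum of $\Delta_\rho$. Then $\sigma(\rho_\vf)$ is the new spectrum of $M_\vf=\Gamma\backslash(\hat M\times\{1,\dots,n\})$; see \cite[\S2.2]{BMP}. The formula $u(x)(\gamma)=f(\gamma^{-1}x)$ identifies sections for $\rho_\infty$ with functions $f$ on $\hat M$, so that $\sigma(\rho_\infty)=\sigma(\hat M)$.

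Unlabelled norms of sections are $L^2$-norms. We set $\|u\|_{H^1}^2=\|u\|^2+\|du\|^2$ and denote the dual space by $H^{-1}$. Higher Sobolev norms are used only over compact sets and are defined by finitely many evenly covered charts. In such charts $\Delta$ acts componentwise, so elliptic estimates are uniform in $\rho$.

Write $L=\Delta-\lambda$, where $0\le\lambda\le\Lambda$. If $d(\lambda,\sigma(\rho))\ge\delta$ with $0<\delta\le1$, the spectral theorem gives
\begin{equation}\label{res}
\|L^{-1}\|_{L^2\to L^2}\le\delta^{-1},\qquad\|L^{-1}\|_{H^{-1}\to H^1}\le(2+\Lambda)\delta^{-1}.
\end{equation}
For a real locally Lipschitz function $\chi$ which acts boundedly on $H^1$, we have
\begin{equation}\label{comm}
\langle L(\chi u),v\rangle=\langle Lu,\chi v\rangle+\int\big(\langle u\,d\chi,dv\rangle-\langle du,v\,d\chi\rangle\big).
\end{equation}

\subsection{Spectrum at infinity}\label{subinf}
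By definition, $\lambda\notin\sigma_\infty(M)$ if there are a compact $K\subseteq M$ and $\delta>0$ such that $\|Lu\|\ge\delta\|u\|$ for all finite-dimensional $\rho$ and all $u\in\mathcal D(\Delta_\rho)$ which vanish on $K$.

The next lemma is the standard F{\o}lner argument; compare \cite{Brooks}.

\begin{lem}\label{amen}
Let $A\subseteq\Gamma$ be an amenable subgroup and $\rho$ a finite-dimensional unitary representation of $A$. Then the spectrum of $\Delta_\rho$ over $A\backslash\hat M$ is contained in $\sigma(\hat M)$.
\end{lem}

\begin{proof}
Let $\delta=d(\lambda,\sigma(\hat M))$. By a partition of unity, a compactly supported smooth section has the form $u=\sum_{\alpha\in A}f_\alpha$, where $f_\alpha=\rho(\alpha)f\circ\alpha^{-1}$ and $f\in C_c^\infty(\hat M,W)$. For finite $F\subseteq A$, the function $u_F=\sum_{\alpha\in F}f_\alpha$ on $\hat M$ satisfies $\|Lu_F\|\ge\delta\|u_F\|$. Moreover,
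\[
\|u_F\|^2=\sum_\alpha|F\alpha\cap F|\,\langle f_\alpha,f\rangle,\qquad\|u\|^2=\sum_\alpha\langle f_\alpha,f\rangle,
\]
and these sums are finite. The same formulas hold for $Lu$ and $Lf$. Dividing by $|F|$ along a F{\o}lner sequence, we get $\|Lu\|\ge\delta\|u\|$.
\end{proof}

\begin{prop}\label{inf}
We have $\sigma_\infty(M)\subseteq[\lambda_{\ess}(M),\infty)$. If $M$ has amenable ends, then $\sigma_\infty(M)\subseteq\sigma(\hat M)$.
\end{prop}

\begin{proof}
Recall that $\lambda_{\ess}(M)$ is the supremum, over compact $K$, of the bottoms $\lambda_0(M\setminus K)$ of the Dirichlet spectra \cite[\S2.1]{BMP}. If $\lambda<\lambda_{\ess}(M)$, choose $K$ with $\lambda_0(M\setminus K)\ge\lambda+\delta$ for some $\delta>0$. If $u$ vanishes on a compact neighborhood of $K$, then $|du|\ge|d|u||$ gives $\langle Lu,u\rangle\ge\delta\|u\|^2$.

Now let $K$ be as in the definition of amenable ends. Each component of $M\setminus K$ lifts isometrically to some $A\backslash\hat M$ with $A$ amenable. If $u$ vanishes on a compact neighborhood of $K$, we apply Lemma \ref{amen} to each component and obtain $\|Lu\|\ge d(\lambda,\sigma(\hat M))\|u\|$.
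\end{proof}

\subsection{Random permutation representations}
We use two effective forms of \eqref{almost}. The first is \cite[Theorem 3.9]{CGTV}, the second \cite[Theorem 6.1]{MPvH}. The \emph{degree} of $a$ is the largest word length in its support.

\begin{thm}\label{eff}
Let $a\colon\Gamma\to\Mat_{r\times r}(\C)$ be self-adjoint of degree at most $q$.
\begin{enumerate}
\item Let $\Gamma$ be free of rank $d\ge2$, and let $\beta$ be the supremum of $\|\rho(a)\|$ over all finite-dimensional $\rho$. For $0<\ve<\beta-\|\rho_\infty(a)\|$ and an absolute constant $C$,
\[
\mathbb P\big(\|\rho_\vf(a)\|\ge\|\rho_\infty(a)\|+\ve\big)\le C\frac rn\Big(\frac{\beta q\log d}{\ve}\Big)^8\log\frac{e\beta}\ve.
\]
\item Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two. There are constants $b_0=b_0(\Gamma)$ and $C=C(\Gamma,q)$ such that, for $a\ne0$ and $\ve>0$,
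\[
\mathbb P\big(\|\rho_\vf(a)\|\ge(1+\ve)\|\rho_\infty(a)\|\big)\le\frac{Cr}{n\ve^{b_0}}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{transfer}
Let $h\colon\Gamma\to\Mat_{r\times r}(\C)$ be self-adjoint of degree at most $q$, with $\rho_\infty(h)\ge0$ and $\|\rho(h)\|\le\beta$ for all $\rho$. Let $0<\ve<\beta$. In the two cases of Theorem \ref{eff}, the inequality $\rho_\vf(h)\ge-\ve$ fails with probability at most
\[
C(\Gamma)\frac rn\Big(\frac{\beta q}{\ve}\Big)^8\log\frac{e\beta}\ve\qquad\text{and}\qquad C(\Gamma,q)\frac rn\Big(\frac\beta\ve\Big)^{b_0},
\]
respectively.
\end{cor}

\begin{proof}
Set $a=\beta-h$. Then $\|\rho_\infty(a)\|\le\beta$ and $\|\rho(a)\|\le2\beta$ for all $\rho$. If the inequality fails, then $\|\rho_\vf(a)\|>\beta+\ve$. Now apply Theorem \ref{eff}.
\end{proof}

\subsection{Conventions}
In Sections \ref{secend} and \ref{sectilde}, in Lemma \ref{poly}, and in Section \ref{subsurf}, $M=S$ is a surface as in Theorem \ref{thmC}(1), with metric $g$, and $\hat M=\tilde S$. There we fix $\Lambda$, a sufficiently small $\delta>0$, and $\lambda\in I(\Lambda,\delta)$, and we set
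\[
\tau=\delta^{12}.
\]
Constants $C$ may depend on $(S,g)$ and $\Lambda$, but not on $\delta$, $\lambda$, or $\rho$.

\section{End parametrix}\label{secend}

The conformal class of $g$ contains a complete hyperbolic metric $g_0$. We call an end of $S$ a \emph{cusp} or a \emph{funnel} according to its type for $g_0$. Let $c_j\in\Gamma$ generate the fundamental group of the $j$-th end. There are conformal coordinates $z=x+iy$ which identify $\tilde S$ with $\R\times(0,\ell_j)$ such that $c_jz=z+1$ and the end lies in the direction $y\to\ell_j$. For a funnel, $\ell_j<\infty$. For a cusp, $\ell_j=\infty$ and $g_0=y^{-2}|dz|^2$. We write $g=\nu|dz|^2$ and $A_j=\langle c_j\rangle\backslash\tilde S$.

Choose $y_0<y_1<y_2<y_3<y_4<\ell_j$, depending on $j$, with $y_0\ge1$ for cusps, such that the sets $E_j=\{y>y_0\}\subseteq A_j$ embed into $S$ with pairwise disjoint closures. Let $Z_j=\{y_1<y<y_4\}\subseteq E_j$, and let $K\subseteq S$ be the compact set obtained by removing $\{y>y_4\}$ from each end.

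Fix smooth functions $\chi_j^-,\chi_j,\chi_j^+$ of $y$ which increase from $0$ to $1$, with derivatives supported in $(y_1,y_2)$, $(y_2,y_3)$, and $(y_3,y_4)$, respectively. We view them as functions on $A_j$ or on $S$, and set
\[
\chi=\sum_j\chi_j,\qquad P_j=[\Delta,\chi_j],\qquad P_j^\pm=[\Delta,\chi_j^\pm].
\]
These commutators are bounded from $H^1(Z_j)$ to $L^2(Z_j)$ and commute with multiplication by functions of $x$.

For $\theta\in\R$, consider the operator $L_\theta=e^{-i\theta x}Le^{i\theta x}$ on functions on $A_j$, the norm $\|w\|_\theta=\|e^{i\theta x}w\|_{H^1}$, and the dual norm $\|\cdot\|_\theta^*$. By Lemma \ref{amen} and \eqref{res}, $L_\theta$ has an inverse $G_j(\theta)$, and
\begin{equation}\label{resj}
\|G_j(\theta)s\|_\theta\le C\delta^{-1}\|s\|^*_\theta\le C\delta^{-1}\|s\|.
\end{equation}

\begin{lem}\label{twist}
Suppose that $\|w\|_\theta<\infty$. In the following cases, $\|w\|_{\theta'}<\infty$.
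\begin{enumerate}
\item If the end is a funnel, or if $w$ vanishes for $y>y_4$, then
\[\|(L_{\theta'}-L_\theta)w\|^*_{\theta'}\le C|\theta-\theta'|\,\|w\|_\theta.\]
\item If $\theta$ and $\theta'$ have distance at least $\tau$ from $2\pi\Z$, then
\[\|(L_{\theta'}-L_\theta)w\|^*_{\theta'}\le2\tau^{-1}|\theta-\theta'|\,\|w\|_\theta.\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nabla_\theta=\partial_x+i\theta$. All integrals in this proof are with respect to $dx\,dy$. By the conformal invariance of the Dirichlet integral,
\begin{align*}
\|w\|_\theta^2&=\int\big(|\nabla_\theta w|^2+|\partial_yw|^2+\nu|w|^2\big),\\
\langle(L_{\theta'}-L_\theta)w,v\rangle&=i(\theta'-\theta)\int\big(w\,\overline{\nabla_{\theta'}v}-\bar v\,\nabla_\theta w\big).
\end{align*}
For compactly supported $w$, integration from $y=0$ and Fourier expansion in $x$ give
\[
\int_{y<Y}|w|^2\le Y^2\int|\partial_yw|^2,\qquad d(\theta,2\pi\Z)^2\int|w|^2\le\int|\nabla_\theta w|^2.
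\]
Since $A_j$ is complete, these extend to all $w$ with $\|w\|_\theta<\infty$. They also hold for $v$, with $\theta'$ in place of $\theta$. By Cauchy--Schwarz, the first inequality, with $Y=\ell_j$ or $Y=y_4$, gives (1), and the second gives (2).
\end{proof}

If the end is a funnel, or if $\theta,\theta'$ are as in (2), the resolvent identity yields
\begin{equation}\label{lip}
\|G_j(\theta')s-G_j(\theta)s\|_{\theta'}\le C\tau^{-1}\delta^{-2}|\theta-\theta'|\,\|s\|.
\end{equation}
Near $\theta=0$ we use a substitute for \eqref{lip}. For $w\in H^1(Z_j)$, set
\[
D_j(\theta)w=\big((1-\chi_j)w+G_j(\theta)P_jw\big)\big|_{Z_j}.
\]
For a solution $w$ of $L_\theta w=0$, this measures the failure of $w$ to continue as an $L^2$-solution towards $y=0$, that is, away from the end.

\begin{lem}\label{freeze}
For $\theta,\theta'\in[-\pi,\pi]$, we have, with all norms in $H^1(Z_j)$,
\[
\|D_j(\theta')w\|\le C\delta^{-1}\|D_j(\theta)w\|+C\delta^{-2}|\theta-\theta'|\,\|w\|.
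\]
\end{lem}

\begin{proof}
Let $f=G_j(\theta)P_jw$ and $f_0=(1-\chi_j^+)f$. On the support of $d\chi_j^+$, we have $f=D_j(\theta)w$. Hence
\[
L_\theta f_0=P_jw-P_j^+D_j(\theta)w,\qquad\|f_0\|_\theta\le C\delta^{-1}\|w\|_{H^1(Z_j)}.
\]
Since $f_0$ vanishes for $y>y_4$, Lemma \ref{twist}(1) and \eqref{resj} show that $\|G_j(\theta')P_jw-f_0\|_{\theta'}$ is bounded by the right side of the asserted inequality. Finally, $(1-\chi_j)w+f_0=(1-\chi_j^+)D_j(\theta)w$ on $Z_j$.
\end{proof}

Now let $\rho$ be a representation of $\Gamma$. Write $\rho(c_j)=e^{i\Theta}$, where $\Theta=\Theta_j$ is self-adjoint with spectrum in $[-\pi,\pi]$. Sections over $A_j$ have the form $e^{ix\Theta}w$ with $w\colon A_j\to W$. Diagonalizing $\Theta$, we see that $L$ has the inverse $G_j=e^{ix\Theta}G_j(\Theta)e^{-ix\Theta}$ over $A_j$, with the bounds \eqref{res}. We set
\[
D_ju=\big((1-\chi_j)u+G_jP_ju\big)\big|_{Z_j},\qquad D_j^0u=e^{ix\Theta}D_j(0)e^{-ix\Theta}u.
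\]

For $t\in\{\tau,2\tau\}$, let $\kappa_t(\theta)$ be the continuous, even, $2\pi$-periodic function which is $1$ on $[0,t]$, affine on $[t,2t]$, and $0$ on $[2t,\pi]$. On sections over $A_j$, we write $\kappa_t$ for $\kappa_t(\Theta)$ if the end is a cusp, and put $\kappa_t=0$ if it is a funnel. This operator commutes with $\Delta$, $G_j$, and multiplication by functions on $A_j$. Moreover, $\kappa_\tau\kappa_{2\tau}=\kappa_\tau$. Lemma \ref{freeze}, applied to each $|\theta|\le2\tau$, gives
\begin{equation}\label{freeze2}
\|\kappa_\tau D_j^0u\|_{H^1(Z_j)}\le C\delta^{-1}\|\kappa_\tau D_ju\|_{H^1(Z_j)}+C\delta^{10}\|u\|_{H^1(Z_j)},
\end{equation}
and the same inequality with $D_j$ and $D_j^0$ interchanged.

For a section $u\in H^2(K)$, we define the following sections over $S$:
\begin{align*}
U_tu&=(1-\chi)u+\sum_j\chi_j^-(1-\kappa_t)G_jP_ju,\\
R_tu&=(1-\chi)Lu+\sum_jP_j^-(1-\kappa_t)G_jP_ju,\\
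T_tu&=\sum_j\kappa_tP_ju.
\end{align*}
The operators $U_t,R_t,T_t\colon H^2(K)\to L^2$ and $\kappa_\tau D_j^0\colon H^2(K)\to H^1(Z_j)$ have norm at most $C/\delta$. Since $\chi_j^-P_j=P_j$, we have $U_tu\in\mathcal D(\Delta_\rho)$ and
\begin{equation}\label{param}
LU_tu=R_tu-T_tu.
\end{equation}

\begin{lem}\label{quasi}
If $u\in\mathcal D(\Delta_\rho)$ satisfies $\|Lu\|\le2\delta^6$, then
\[
\|R_tu\|+\|D_ju-u\|_{H^1(Z_j)}\le C\delta^5,\qquad\|u-U_\tau u\|\le C\delta^5+C\delta^{-1}\|T_\tau u\|.
\]
\end{lem}

\begin{proof}
Over $A_j$, we have $L(\chi_ju)=P_ju+\chi_jLu$. Therefore $r_j=G_jP_ju-\chi_ju$ satisfies $\|r_j\|_{H^1}\le C\delta^5$. Since $\chi_j$ vanishes on the support of $d\chi_j^-$, we get
\[
R_tu=(1-\chi)Lu+\sum_jP_j^-(1-\kappa_t)r_j.
\]
Furthermore, $D_ju-u=r_j$ on $Z_j$, and $u-U_\tau u=\sum_j\chi_j^-(G_j\kappa_\tau P_ju-r_j)$. The estimates follow.
\end{proof}

\section{Resolvent on $\tilde S$}\label{sectilde}

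Let $G=L^{-1}$ on $\tilde S$. We denote the area elements of $g$ and $g_0$ by $dA$ and $dA_0$. Since the hyperbolic plane has $\lambda_0=1/4$, conformal invariance gives
\begin{equation}\label{hardy}
\int_{\tilde S}|f|^2\,dA_0\le4\int_{\tilde S}|df|^2\,dA\qquad\text{for }f\in H^1(\tilde S).
\end{equation}
The components of the preimages of the cusps $E_j$ are disjoint horoballs for $g_0$. Fix a point $o$ outside their closures and enumerate them as $B_1,B_2,\dots$ so that their $g_0$-distances from $o$ do not decrease. Each $B_k$ comes with coordinates, translated from those of Section \ref{secend}, in which $B_k=\{y>y_0\}$ and its stabilizer is generated by $z\mapsto z+1$.

\begin{lem}\label{nest}
There are closed sets $Y_k\supseteq B_k$ and functions $\omega_k\colon\tilde S\to[0,1]$, uniformly Lipschitz for $g_0$, such that
\begin{enumerate}
\item $\omega_k=1$ outside a vertical strip $\Sigma_k$ of width at most $C$ in the coordinates of $B_k$;
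\item $d\omega_k=0$ outside $Y_k$;
\item $\omega_l=0$ on $Y_k$ whenever $k<l$.
\end{enumerate}
\end{lem}

\begin{proof}
Distances in this proof refer to $g_0$. In the coordinates of the $j$-th cusp, choose a fixed point $\xi_j\in\R$ of a hyperbolic element of $\Gamma$. If $B_k$ lies over this cusp, set
\[
Y_k=\{z\mid d(x,\xi_j+\Z)\le y\}
\]
in the coordinates of $B_k$, where $d$ is the distance on $\R$. Since $y_0\ge1$, this set contains the closure of $B_k$. It contains the vertical geodesics over $\xi_j+\Z$, and each of its points is within distance $1$ of a point of equal height on one of them. Below height $y_0$, these geodesics project to a relatively compact subset of $S$, because their projections are asymptotic to a closed geodesic. Hence all $Y_k\setminus B_k$ project into a fixed compact set. Choose $Q$, larger than all $y_0$, such that this set avoids the region $\{y>Q\}$ of every cusp.

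Let $k<l$, and use the coordinates of $B_l$ from now on. Then $Y_k\subseteq\{y\le Q\}$. So the above geodesics in $Y_k$ are semicircles of radius at most $Q$ with a common endpoint $p$, the center of $B_k$. Hence $|x-p|\le2Q+Q\sinh1\le4Q$ on $Y_k$. By the choice of the enumeration, the closure of $B_k$ meets the closed ball about $o$ which is tangent to $B_l$. This ball is a Euclidean disc in $\{0<y\le Q\}$ whose center has the same $x$-coordinate $x_o$ as $o$. We conclude that
\[
Y_k\subseteq\{|x-x_o|\le9Q,\ y\le Q\}.
\]
Let $B_l$ lie over the $j$-th cusp. Choose $\xi^\pm\in\xi_j+\Z$ with $10Q\le\pm(\xi^\pm-x_o)\le10Q+1$, and define
\[
1-\omega_l=\max\Big\{0,\ \min\Big\{1,\ \frac{x-\xi^-}y,\ \frac{\xi^+-x}y,\ 2-\frac yQ\Big\}\Big\}.
\]
Then (3) holds, and (1) holds with $\Sigma_l=\{\xi^-\le x\le\xi^+\}$. The function $\omega_l$ is locally constant outside $\{|x-\xi^\pm|\le y\}\cup\{y\ge Q\}\subseteq Y_l$, and its hyperbolic gradient has length at most $2$.
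\end{proof}

Let $\Pi_k$ be the spectral projection, for the arc $\{e^{i\theta}\mid|\theta|\le4\tau\}$, of the unitary operator on $L^2(\tilde S)$ given by $z\mapsto z+1$ in the coordinates of $B_k$. It commutes with $G$ and with restriction to $B_k$.

\begin{prop}\label{orth}
Let $s=\sum_ks_k\in L^2(\tilde S)$, where $s_k$ vanishes outside $B_k$ and $\Pi_ks_k=s_k$. Then
\[
\sum_k\|\Pi_kG(s-s_k)\|^2_{L^2(B_k)}\le C\tau\delta^{-4}\|s\|^2.
\]
\end{prop}

\begin{proof}
By duality and density, it suffices to show that two finite sums $s$ and $s'$ of this kind satisfy
\begin{equation}\label{offdiag}
\Big|\langle Gs,s'\rangle-\sum_k\langle Gs_k,s'_k\rangle\Big|\le C\sqrt\tau\,\delta^{-2}\|s\|\|s'\|.
\end{equation}
Set $f_k=Gs_k$. Then $\Pi_kf_k=f_k$ and $\|f_k\|_{H^1}\le C\delta^{-1}\|s_k\|$.

If the Fourier transform of a square-summable sequence $(\zeta_i)_{i\in\Z}$ in a Hilbert space is supported in $|\theta|\le4\tau$, then Cauchy--Schwarz gives $|\zeta_i|^2\le(4\tau/\pi)\sum_{i'}|\zeta_{i'}|^2$ for each $i$. We apply this to the restrictions of $s_k$, $f_k$, and $df_k$ to the strips $\{i<x<i+1\}$. For $f_k$ we use $L^2(dA_0)$, which is permitted by \eqref{hardy}. By Lemma \ref{nest}(1), we obtain
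\[
\ve_k^2:=\int_{\Sigma_k}\big(|s_k|^2\,dA+|f_k|^2\,dA_0+|df_k|^2\,dA\big)\le C\tau\delta^{-2}\|s_k\|^2.
\]

By \eqref{hardy}, $\omega_kf_k\in H^1$. By \eqref{comm}, $L(\omega_kf_k)=s_k+e_k$, where
\[
\langle e_k,v\rangle=-\langle(1-\omega_k)s_k,v\rangle+\int\big(\langle f_k\,d\omega_k,dv\rangle-\langle df_k,v\,d\omega_k\rangle\big)\,dA.
\]
The last integral is conformally invariant. Evaluating it for $g_0$, we get
\[
|\langle e_k,v\rangle|^2\le C\ve_k^2\Big(\int_{B_k}|v|^2\,dA+\int_{\{d\omega_k\ne0\}}\big(|v|^2\,dA_0+|dv|^2\,dA\big)\Big).
\]
The $B_k$ are disjoint. By Lemma \ref{nest}(2) and (3), so are the sets $\{d\omega_k\ne0\}$, up to null sets. Hence Cauchy--Schwarz and \eqref{hardy} show that $e=\sum_ke_k$ satisfies
\begin{equation}\label{err}
\|e\|_{H^{-1}}^2+\sum_k\|e_k\|_{H^{-1}}^2\le C\sum_k\ve_k^2\le C\tau\delta^{-2}\|s\|^2.
\end{equation}
Define $f_k'$, $e_k'$, and $e'$ in the same way for $s'$.

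The functional $s_k+e_k$ annihilates every $v\in H^1$ which vanishes on $Y_k$. For $k<l$, this applies to $v=\omega_lf'_l=G(s'_l+e'_l)$. Interchanging the roles of $s$ and $s'$, and using the symmetry of $G$, we find that $\langle G(s_k+e_k),s'_l+e'_l\rangle=0$ for all $k\ne l$. Thus
\[
\langle G(s+e),s'+e'\rangle=\sum_k\langle G(s_k+e_k),s'_k+e'_k\rangle.
\]
Expand both sides. By \eqref{res}, \eqref{err}, and $\sqrt\tau\le\delta$, the terms which contain $e$, $e'$, $e_k$, or $e_k'$ add up to at most the right side of \eqref{offdiag}.
\end{proof}

\begin{prop}\label{two}
For $\rho=\rho_\infty$, all $u\in H^2(K)$, and all $j$, we have
\begin{align}
\|U_\tau u\|&\le\delta^{-1}\big(\|R_\tau u\|+\|T_\tau u\|\big),\label{one}\\
\|\kappa_\tau D_j^0u\|_{H^1(Z_j)}&\le C\delta^{-2}\|R_{2\tau}u\|+C\delta^3\|u\|_{H^1(K)}.\label{twoo}
\end{align}
\end{prop}

\begin{proof}
The first inequality follows from \eqref{param} and \eqref{res}. For the second, we may assume that the $j$-th end is a cusp.

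A section for $\rho_\infty$ over $A_j$ is a family of functions on $\tilde S$, one for each horoball $B_k$ over $E_j$. On the $k$-th member, $G_j$ acts as $G$, and $\rho_\infty(c_j)$ acts as $z\mapsto z+1$ in the coordinates of $B_k$. Since $\kappa_{2\tau}$ is supported in $|\theta|\le4\tau$, Proposition \ref{orth} applies to $s=T_{2\tau}u$. It shows that the section
\[
w=\kappa_\tau\big(GT_{2\tau}u-G_j\kappa_{2\tau}P_ju\big)
\]
over $E_j$ has $L^2$-norm at most $C\sqrt\tau\delta^{-2}\|T_{2\tau}u\|\le C\delta^4\|u\|_{H^1(K)}$. Since $Lw=0$ on $E_j$, the interior elliptic estimate gives the same bound in $H^1(Z_j)$.

By \eqref{param}, $U_{2\tau}u=GR_{2\tau}u-GT_{2\tau}u$. Since $\kappa_\tau(1-\kappa_{2\tau})=0$, we have $\kappa_\tau U_{2\tau}u=\kappa_\tau(1-\chi_j)u$ on $Z_j$. Therefore $\kappa_\tau D_ju=\kappa_\tau GR_{2\tau}u-w$ on $Z_j$, and
\[
\|\kappa_\tau D_ju\|_{H^1(Z_j)}\le C\delta^{-1}\|R_{2\tau}u\|+C\delta^4\|u\|_{H^1(K)}.
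\]
Now \eqref{twoo} follows from \eqref{freeze2}.
\end{proof}

\section{Interior approximation}\label{secint}

We return to a general manifold $M$, of dimension $m$. A \emph{polynomial} is a finite sum $\mathbf X=\sum_\gamma X(\gamma)\otimes\rho(\gamma)$, viewed as a map $\C^r\otimes W\to\mathcal K\otimes W$, where the Hilbert space $\mathcal K$ and the maps $X(\gamma)\colon\C^r\to\mathcal K$ do not depend on $\rho$. Then $\mathbf X^*\mathbf X=\rho(h)$ for a self-adjoint, finitely supported $h\colon\Gamma\to\Mat_{r\times r}(\C)$, which is independent of $\rho$ and has at most twice the degree of $\mathbf X$. We identify $L^2$-sections with $L^2(F)\otimes W$, where $F$ is a fundamental domain.

\begin{lem}\label{gal}
For any compact $K'\subseteq M$, there are a compact $\hat K\subseteq\hat M$ and a constant $C$ with the following property. For each $N\ge1$, there are $r\le CN^m$ smooth functions $\phi_i$, supported in $\hat K$, such that, for every representation $\rho$, the sections
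\[
\Phi v=\sum_{i=1}^r\sum_{\gamma\in\Gamma}(\phi_i\circ\gamma^{-1})\,\rho(\gamma)v_i,\qquad v\in\C^r\otimes W,
\]
satisfy $\|\Phi v\|_{H^2}\le C|v|$, and such that, for each section $u\in H^3$ supported in $K'$, there is a $v$ with
\[
|v|\le C\|u\|_{H^3},\qquad\|u-\Phi v\|_{H^2}\le CN^{-1}\|u\|_{H^3}.
\]
\end{lem}

\begin{proof}
Cover $K'$ by finitely many evenly covered charts $O_\alpha$. Lift each to $\hat M$ and identify it with an open subset of the torus $\R^m/2\pi\Z^m$. Choose $\psi_\alpha,\psi'_\alpha\in C_c^\infty(O_\alpha)$ with $\sum\psi_\alpha=1$ on $K'$ and $\psi'_\alpha\psi_\alpha=\psi_\alpha$. Take the functions
\[
\phi_{\alpha,k}=(1+|k|^2)^{-1}\psi'_\alpha e^{ik\cdot x},\qquad k\in\Z^m,\ |k|\le N.
\]
Let $v_{\alpha,k}$ be $1+|k|^2$ times the $k$-th Fourier coefficient of $\psi_\alpha u$. All estimates follow from Parseval's identity.
\end{proof}

Only finitely many translates of $\hat K$ meet a given compact subset of $\hat M$. Hence $\Phi$, followed by a differential operator and restriction to a relatively compact domain, is a polynomial whose support in $\Gamma$ lies in a finite set independent of $N$. In particular, $\Phi$ and $L\Phi$ are polynomials with values in the $L^2$-sections.

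\begin{lem}\label{poly}
Let $M=S$, let $K'$ be a fixed compact neighborhood of the set $K$ of Section \ref{secend}, and let $\Phi$ be as in Lemma \ref{gal}. For each of the operators $X=U_\tau,R_\tau,R_{2\tau},T_\tau,\kappa_\tau D_j^0$, there is a polynomial $\mathbf X$ of degree at most $C\delta^{-19}$ such that $\|X\Phi-\mathbf X\|\le C\delta^5$ for every representation.
\end{lem}

\begin{proof}
Choose $F$ to be the union of a relatively compact set and the half-strips $F_j=(0,1)\times(y_1,\ell_j)$. Let $\square_j=(0,1)\times(y_1,y_4)$, and view $H^1$-sections over $Z_j$ as elements of $H^1(\square_j)\otimes W$. Then $Xu$ is a sum of local terms, $(1-\chi)u$ or $(1-\chi)Lu$, and of terms $\Psi(\Theta_j)(u|_{\square_j})$. Here $\Psi(\theta)$ is one of the following operators from $H^1(\square_j)$ to $L^2(F_j)$ or $H^1(\square_j)$, with $\kappa_t=0$ for funnels:
\begin{gather*}
(1-\kappa_t(\theta))\,\chi_j^-e^{i\theta x}G_j(\theta)e^{-i\theta x}P_j,\qquad(1-\kappa_t(\theta))\,P_j^-e^{i\theta x}G_j(\theta)e^{-i\theta x}P_j,\\
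\kappa_\tau(\theta)P_j,\qquad\kappa_\tau(\theta)\big(1-\chi_j+e^{i\theta x}G_j(0)e^{-i\theta x}P_j\big).
\end{gather*}
The first two are $2\pi$-periodic in $\theta$, because $e^{i\theta x}G_j(\theta)e^{-i\theta x}$ is the resolvent for the character $c_j\mapsto e^{i\theta}$. The last two vanish near $\pm\pi$ and are extended periodically from $[-\pi,\pi]$. By \eqref{resj} and \eqref{lip}, all four are Lipschitz in the operator norm, with constant $C\tau^{-1}\delta^{-2}=C\delta^{-14}$.

Convolution with the Jackson kernel gives a trigonometric polynomial $\sum_{|k|\le q}\Psi_ke^{ik\theta}$ which is uniformly within $C\delta^{-14}/q$ of $\Psi$. By the spectral theorem, $\sum_k\Psi_k\otimes\rho(c_j^k)$ is equally close to $\Psi(\Theta_j)$. Take $q=\lceil\delta^{-19}\rceil$ and compose with $\Phi$.
\end{proof}

\section{Proof of main theorems}\label{secproof}

\subsection{General manifolds}
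Together with Proposition \ref{inf}, the following result contains Theorem \ref{thmA}.

\begin{thm}\label{main}
Let $I\subseteq[0,\infty)$ be compact and disjoint from $\sigma(\hat M)\cup\sigma_\infty(M)$, and let $\ve>0$. Then there is a finitely supported $a\colon\Gamma\to\Mat_{r\times r}(\C)$, for some $r$, such that $\sigma(\rho)\cap I=\emptyset$ for every finite-dimensional $\rho$ with $\|\rho(a)\|\le\|\rho_\infty(a)\|+\ve$.
\end{thm}

\begin{proof}
Fix $\lambda\in I$. Choose $K$ and $0<\delta<1$ as in the definition of $\lambda\notin\sigma_\infty(M)$, with $\delta\le d(\lambda,\sigma(\hat M))$. Choose a function $f$ with $f(\lambda)=1$ such that $t\mapsto f(t^2)$ is a Schwartz function with Fourier transform supported in $[-1,1]$. By finite propagation speed \cite{CGT}, $f(\Delta_\rho)$ enlarges supports by distance at most $1$. It is bounded from $H^{-1}$ to $L^2$, uniformly in $\rho$.

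Let $0<\eta<1$. By completeness, there is a compactly supported Lipschitz function $\chi\colon M\to[0,1]$ with $|d\chi|\le\eta$ which equals $1$ on the $2$-neighborhood of $K$. Suppose that $\rho$ is finite-dimensional and $d(\lambda,\sigma(\rho))\le\eta$. Take a unit section $u$ in the spectral subspace of $[\lambda-2\eta,\lambda+2\eta]$, and set
\[
u_1=f(\Delta_\rho)(\chi u),\qquad u_2=f(\Delta_\rho)((1-\chi)u).
\]
By \eqref{comm}, $L(\chi u)$ and $L((1-\chi)u)$ have $H^{-1}$-norm at most $C\eta$, where $C$ is independent of $\eta$ and $\rho$. Hence $\|Lu_i\|\le C\eta$ for $i=1,2$. Since $u_2$ vanishes on $K$, we get $\|u_2\|\le C\eta/\delta$. On the other hand, $\|u_1+u_2\|\ge1-C\eta$. We may therefore fix $\eta$, independently of $\rho$, such that
\begin{equation}\label{uone}
\|u_1\|\ge1/2,\qquad\|Lu_1\|\le\delta/8.
\end{equation}

The section $u_1$ is supported in a compact set $K'$ independent of $\rho$. The norms $\|\Delta^ku_1\|$, $k\le2$, are uniformly bounded, and hence so is $\|u_1\|_{H^3}$. By Lemma \ref{gal}, with $N$ large and independent of $\rho$, there is a $v$ with $|v|\le C'$, $\|\Phi v\|\ge3/8$, and $\|L\Phi v\|\le\delta/4$. Define $h_\lambda$ by
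\begin{equation}\label{hl}
\langle\rho(h_\lambda)v,v\rangle=\|L\Phi v\|^2-\delta^2\|\Phi v\|^2
\end{equation}
for all representations and all $v$. Then $\rho_\infty(h_\lambda)\ge0$. For the given $\rho$ and $v$, however, \eqref{hl} is smaller than $-\delta^2/16$. After multiplying $h_\lambda$ by a positive constant, we conclude that $\rho(h_\lambda)\ge-\ve$ implies $d(\lambda,\sigma(\rho))>\eta$.

Finitely many of the intervals $(\lambda-\eta,\lambda+\eta)$ cover $I$. Let $h$ be the direct sum of the corresponding $h_\lambda$, and set $\beta=\|\rho_\infty(h)\|$ and $a=\beta-h$. Then $\|\rho_\infty(a)\|\le\beta$. So $\|\rho(a)\|\le\|\rho_\infty(a)\|+\ve$ implies $\rho(h)\ge-\ve$, and hence $\sigma(\rho)\cap I=\emptyset$.
\end{proof}

\subsection{Closed manifolds}
Since $I(\Lambda,\delta)$ shrinks as $\delta$ grows, it suffices to prove Theorem \ref{thmC} for small $\delta$.

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
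Let $\lambda\in I(\Lambda,\delta)$. If $d(\lambda,\sigma(\rho_\vf))\le\delta/8$, then a unit eigensection $u_1$ satisfies \eqref{uone} and $\|u_1\|_{H^3}\le C$. Apply Lemma \ref{gal} with $K'=M$ and $N$ a large multiple of $1/\delta$, and define $h_\lambda$ by \eqref{hl}. It has size $r\le C\delta^{-m}$, and its degree and norm are bounded independently of $\delta$. As above, $\rho_\infty(h_\lambda)\ge0$, while $\rho_\vf(h_\lambda)\ge-\delta^2/C$ fails for a suitable $C$. By Corollary \ref{transfer}, this has probability at most $C\delta^{-m-2b_0}/n$, where we put $b_0=9$ if $\Gamma$ is free. Now sum over a $\delta/8$-dense subset of $I(\Lambda,\delta)$ with at most $C/\delta$ elements.
\end{proof}

\subsection{Non-compact surfaces}\label{subsurf}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Here $\Gamma$ is free of rank at least two. Fix $\lambda\in I(\Lambda,\delta)$. Apply Lemma \ref{poly} with $N=\lceil\delta^{-6}\rceil$, so that $r\le C\delta^{-12}$. We obtain polynomials $\mathbf U,\mathbf R,\mathbf R',\mathbf T,\mathbf D_j$ which approximate $X\Phi$ for $X=U_\tau,R_\tau,R_{2\tau},T_\tau,\kappa_\tau D_j^0$, in this order. Their norms are at most $C/\delta$ for every representation.

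By Proposition \ref{two}, applied to $u=\Phi v$, there is a constant $C_1$ such that
\begin{align}
\|\mathbf Uv\|^2&\le C_1\big(\delta^{-2}\|\mathbf Rv\|^2+\delta^{-2}\|\mathbf Tv\|^2+\delta^6|v|^2\big),\label{p1}\\
\|\mathbf D_jv\|^2&\le C_1\big(\delta^{-4}\|\mathbf R'v\|^2+\delta^6|v|^2\big)\label{p2}
\end{align}
for $\rho=\rho_\infty$ and all $v$ and $j$. Each of these finitely many inequalities has the form $\rho_\infty(h)\ge0$, where $h$ has degree at most $C\delta^{-19}$ and $\|\rho(h)\|\le C\delta^{-6}$ for all $\rho$. By Corollary \ref{transfer} with $\ve=\delta^6$, they all hold for $\rho=\rho_\vf$, with $C_1+1$ in place of $C_1$, except with probability at most
\begin{equation}\label{prob}
\frac Cn\,\delta^{-12}\big(\delta^{-19}\delta^{-12}\big)^8\log\frac1\delta=\frac Cn\,\delta^{-260}\log\frac1\delta.
\end{equation}

Assume that they hold for $\rho_\vf$. We claim that $d(\lambda,\sigma(\rho_\vf))>\delta^6$. Otherwise, take a unit section $u$ in the spectral subspace of $[\lambda-2\delta^6,\lambda+2\delta^6]$. Then $\|Lu\|\le2\delta^6$ and $\|u\|_{H^3(K')}\le C$. Apply Lemma \ref{gal} to the product of $u$ with a fixed cutoff function which is supported in $K'$ and equals $1$ on $K$. We obtain a $v$ with $|v|\le C$ and $\|u-\Phi v\|_{H^2(K)}\le C\delta^6$. Hence $\|Xu-\mathbf Xv\|\le C\delta^5$ for each of the operators $X$.

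By Lemma \ref{quasi}, $\|\mathbf Rv\|+\|\mathbf R'v\|\le C\delta^5$. So \eqref{p2} gives $\|\kappa_\tau D_j^0u\|_{H^1(Z_j)}\le C\delta^3$. By \eqref{freeze2}, with $D_j$ and $D_j^0$ interchanged, $\|\kappa_\tau D_ju\|_{H^1(Z_j)}\le C\delta^2$. Using Lemma \ref{quasi} again, we get
\[
\|\kappa_\tau u\|_{H^1(Z_j)}\le C\delta^2\quad\text{for all $j$, and hence}\quad\|T_\tau u\|\le C\delta^2.
\]
Now \eqref{p1} gives $\|U_\tau u\|\le C\delta$, and Lemma \ref{quasi} gives $\|u-U_\tau u\|\le C\delta$. For small $\delta$, this contradicts $\|u\|=1$ and proves the claim.

Finally, $I(\Lambda,\delta)$ has a $\delta^6$-dense subset with at most $C\delta^{-6}$ elements. Summing \eqref{prob} over it, we obtain the bound $C\delta^{-270}/n$.
\end{proof}

\section{Optimality}\label{secopt}

Together with Theorem \ref{thmC}, the next observation shows that, in bounded ranges, the new spectrum of a random covering converges to $\sigma(\tilde M)$.

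\begin{prop}\label{fill}
Let $M$ be as in Theorem \ref{thmC}, $\lambda\in\sigma(\tilde M)$, and $\delta>0$. Then the new spectrum of $M_\vf$ a.a.s.\ meets $(\lambda-\delta,\lambda+\delta)$.
\end{prop}

\begin{proof}
Choose $\phi\in C_c^\infty(\tilde M)$ with $\|L\phi\|<\delta\|\phi\|$. Define $\Phi$ as in Lemma \ref{gal} with the single function $\phi$, and define $h\colon\Gamma\to\C$ by \eqref{hl}. Then $h(1)=\|L\phi\|^2-\delta^2\|\phi\|^2<0$. For $\gamma\ne1$, the expected number of fixed points of $\vf(\gamma)$ is bounded as $n\to\infty$, by \cite{Nica} and \cite{MP}. So the normalized trace of $\rho_\vf(h)$ tends to $h(1)$ in probability. Hence, a.a.s., $\|L\Phi v\|<\delta\|\Phi v\|$ for some $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $X$ be the compact orientable three-dimensional handlebody of genus two, $\Sigma$ its boundary, and $M_0$ its interior. Then $\Gamma=\pi_1(M_0)$ is free of rank two. The end of $M_0$ is $\Sigma\times(0,\infty)$, and $\pi_1(\Sigma)\to\Gamma$ is onto. The boundary $\hat\Sigma$ of $\tilde X$ is a normal covering of $\Sigma$ with non-amenable group. By Brooks' theorem \cite{Brooks}, $\lambda_0(\hat\Sigma)>0$ for every metric on $\Sigma$. We fix a metric and scale it so that $\lambda_0(\hat\Sigma)\ge2$.

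Choose $n_1<n_2<\cdots$ such that $\delta_n\le1/(2k+2)$ for $n>n_k$. Let $\Gamma_k$ be the intersection of all subgroups of $\Gamma$ of index at most $n_k$. It is normal of finite index and so contains a free subgroup of rank two. By thickening an embedded graph, we find a copy $X_k\subseteq\Sigma\times(k,k+1)$ of $X$ whose fundamental group injects into $\Gamma_k$.

Choose a complete metric on $M_0$ for which a closed collar $Y_k\subseteq X_k$ of $\partial X_k$ is isometric to $\Sigma\times[0,l_k+2]$, where $\pi^2/l_k^2\le1/(2k)$. Choose a smooth function $V\colon M_0\to[0,2]$ such that $V=2$ outside the $Y_k$ and $V\ge1-1/k$ on $Y_k$, with equality on $\Sigma\times[1,l_k+1]$. Since $M_0$ is non-compact and $V\ge0$, there is a positive solution $\psi$ of $(\Delta+V)\psi=0$; see \cite[Theorem 1]{FS}.

Let $M=M_0\times S^2$, with the complete warped product metric $g_{M_0}+\psi^2g_{S^2}$. For compactly supported real $f$ on $M$, integration by parts gives
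\[
\int_Mf^2=\int_{S^2}\int_{M_0}(\psi f)^2,\qquad\int_M|df|^2\ge\int_{S^2}\int_{M_0}\big(|d_{M_0}(\psi f)|^2+V(\psi f)^2\big),
\]
with equality if $f$ is constant along the spheres. The same holds on coverings.

Since $\liminf V=1$ at infinity, $\lambda_{\ess}(M)\ge1$. The first Dirichlet eigenfunction of $[1,l_k+1]$, divided by $\psi$, gives a function $f_k$ supported in $Y_k\times S^2$ with Rayleigh quotient at most $1-1/(2k)$. Hence $\lambda_{\ess}(M)=1$. The preimage of $Y_k$ in $\tilde M_0$ consists of copies of $\hat\Sigma\times[0,l_k+2]$. On these, the Dirichlet integral is at least twice the squared $L^2$-norm, and elsewhere $V=2$. Hence $\lambda_0(\tilde M)\ge2$.

If $2\le n\le n_k$, then every $\vf\in\Hom(\Gamma,S_n)$ is trivial on $\Gamma_k$. So $M_\vf$ is a trivial covering over $Y_k\times S^2$. The function which equals $f_k$ on one sheet, $-f_k$ on another, and zero elsewhere is orthogonal to all lifted functions. Therefore the new spectrum of $M_\vf$ meets $[0,1-1/(2k)]$. This proves (1). For $n_{k-1}<n\le n_k$, we have $\delta_n\le1/(2k)$, which proves (2).
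\end{proof}

\end{document}
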